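# A Short Proof that Free and Hyperbolic Groups are Not Equational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela proved that the theories of non-abelian free groups and of non-elementary torsion-free hyperbolic groups are not equational. We give a proof that uses only the basic properties of the generic type of a stable group and a length estimate for the word $usu^{-1}tu$. It needs neither the solution of Tarski's problem nor the stability of these groups.

&nbsp;

In [Se4] Sela showed that free and torsion-free hyperbolic groups have definable sets outside the Boolean algebra of equational sets. His proof uses envelopes of definable sets, and through them his quantifier elimination procedure. Müller and Sklinos [Mu-Sk] found a much shorter argument, which applies to every group of the form $G*F_\omega$, where $F_\omega$ is free of infinite rank. To reach free groups of finite rank, it needs the solution of Tarski's problem ([Se1], [Kh-My]). To reach a hyperbolic group $\Gamma$, it needs the elementary equivalence of $\Gamma$ and $\Gamma*F_\omega$, which comes from [Se2].

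In this note we prove both theorems without any of these results. A group that is assumed to be equational is stable, so it has a generic type, and this type can do the work that is done by the basis elements of $F_\omega$ in [Mu-Sk]. The problem then reduces to finding a small definable set that contains a punctured coset of an infinite subgroup through every point of the group. In a free group, one checks that a set is of this kind by counting letters.

We use Srour's definition [Pi-Sr]. A definable set $E(x,y)$, where $x$ and $y$ are tuples of variables, is *equational* if there is a bound on the lengths of the strictly decreasing chains
$$E(x,b_1)\ \supsetneq\ E(x,b_1)\cap E(x,b_2)\ \supsetneq\ \cdots .$$
The theory of a group is *equational* if every definable set $D(x,y)$ is a Boolean combination of equational sets. We allow coefficients, which does not affect whether a theory is equational [Ju]. Equational sets do not have the order property, and neither do their Boolean combinations, so an equational theory is stable [Pi-Sr]. A subset of a group is *generic* if finitely many of its left translates cover the group.

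The first stable theory that is not equational was built by Hrushovski and Srour [Hr-Sr]. Their example and that of [Mu-Sk] rest on two types, each of which degenerates to the other (see [MP-Zi]), and the same mechanism underlies Proposition 4 below. From [Se4] we take the idea of using a condition on the product of two variables, in which an inequation removes a degenerate solution. The condition itself is different from the ones in [Se4] and [Mu-Sk].

**Theorem 1.** *If $F$ is a free group of rank at least $2$, then the theory of $F$ is not equational.*

*Proof.* Let $a,b$ be two elements of a basis of $F$. The subgroup $A=\langle a\rangle$ is the centralizer of $a$, so the set
$$X\ =\ \{\,u\,s\,u^{-1}\,t\,u\ :\ u\in F,\ \ s,t\in A\setminus\{1\}\,\}$$
is definable. For $t=1$ the word $usu^{-1}tu$ collapses to $us$, which is an arbitrary element. For $t\neq1$ it contains three copies of $u$ with essentially no cancellation. The next two lemmas record these observations.

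**Lemma 2.** *For every $z\in F$ there is an infinite subgroup $H$ with $z(H\setminus\{1\})\subseteq X$.*

*Proof.* Put $u=za^{-1}$ and $H=u^{-1}Au$. For $t\in A\setminus\{1\}$ we have $z\cdot u^{-1}tu=uau^{-1}tu\in X$. $\square$

**Lemma 3.** *The set $X$ is not generic.*

*Proof.* Let $\lambda(g)$ be the number of letters $b^{\pm1}$ in the reduced word of $g$, and let $e(g)$ be the exponent sum of $b$ in $g$. Take $g=usu^{-1}tu\in X$. Write $u=a^kva^l$, where $v$ is either trivial or a reduced word that neither begins nor ends with $a^{\pm1}$. Then
$$g\ =\ a^k\,v\,s\,v^{-1}\,t\,v\,a^l ,$$
and if $v\ne1$ this word is reduced as written. In either case $\lambda(g)=3\lambda(v)$ and $e(g)=e(v)$, so $\lambda(g)\geq 3e(g)$.

Now suppose that $b^n\in fX$, with $n>0$ and $f$ of length $|f|$. The inequality for $g=f^{-1}b^n$ gives $n+|f|\geq 3(n-|f|)$, that is, $n\leq 2|f|$. So every left translate of $X$ contains only finitely many positive powers of $b$. $\square$

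Arguments of this kind for non-genericity go back to Poizat and to the negligible sets of Bestvina and Feighn (see [Pi2]).

The two lemmas are all that we need to know about $F$. We combine them with the following standard fact ([Po], chapter 5; [Pi1], chapter 1, section 6). If $G$ is a stable group, then there is an ultrafilter $p$ on the Boolean algebra of definable subsets of $G$, the *principal generic type*, with these properties:

1. Every set in $p$ is generic, and every definable subgroup of finite index belongs to $p$.
2. For every definable family $\{D_w\}$ of subsets of $G$, the set $\{w: D_w\in p\}$ is definable.
3. For every such family there is a definable subgroup $K$ of finite index such that, for all $k\in K$ and all $w$, we have $kD_w\in p$ if and only if $D_w\in p$.

The next proposition resembles Dvir's argument [Dv] that Nikodym sets over finite fields are large. There, a polynomial of small degree that vanishes on a punctured line also vanishes at the puncture. Here an equational set plays the role of the polynomial.

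**Proposition 4.** *Let $G$ be a stable group, and let $X\subseteq G$ be a definable set that is not generic. Suppose that for every $z\in G$ there is an infinite subgroup $H$ with $z(H\setminus\{1\})\subseteq X$. Then the set $\{(x,y): xy^{-1}\in X\}$ is not a Boolean combination of equational sets.*

*Proof.* Suppose that it is a Boolean combination of the equational sets $E_1,\dots,E_m$. Put
$$D_{r,z}=\{g:(zg,g)\in E_r\},\qquad Y_r=\{z: D_{r,z}\in p\}.$$
The sets $Y_r$ are definable by (2). Given $z$, there is an element $g$ that lies in $D_{r,z}$ for exactly those $r$ for which $D_{r,z}\in p$. Since $(zg)g^{-1}=z$, it follows that $X$ is the same Boolean combination of $Y_1,\dots,Y_m$.

Choose a subgroup $K$ as in (3) that works for all the sets $D_{r,z}$ and $Y_r$. We have $\{g:(xg,yg)\in E_r\}=y^{-1}D_{r,xy^{-1}}$. Hence, for $x\in G$ and $y\in K$,
$$xy^{-1}\in Y_r\quad\Longleftrightarrow\quad\{g:(xg,yg)\in E_r\}\in p. \tag{$*$}$$

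(i) *If $y_1,y_2,\ldots\in K$ and $zy_iy_j^{-1}\in Y_r$ for all $i<j$, then $z\in Y_r$.*

Suppose that $z\notin Y_r$, and fix $n$. Apply $(*)$ to the pairs $(zy_i,y_j)$ with $i\le j\le n$. Finitely many members of $p$ have a common element, so there is $g$ with
$$(zy_ig,\,y_jg)\in E_r\quad (i<j\leq n),\qquad (zy_ig,\,y_ig)\notin E_r\quad (i\leq n).$$
The sets $\bigcap_{j=i}^n E_r(x,y_jg)$, for $i=n,n-1,\dots,1$, then form a strictly decreasing chain. For large $n$ this contradicts the equationality of $E_r$.

(ii) *If $Y_r\in p$, then $K\subseteq Y_r$.*

Let $z\in K$. Choose $y_1,y_2,\ldots$ successively so that
$$y_j^{-1}\ \in\ K\cap\bigcap_{i<j}(zy_i)^{-1}Y_r .$$
This set belongs to $p$, because $K\in p$ and $zy_i\in K$, so it is not empty. Now $zy_iy_j^{-1}\in Y_r$ for all $i<j$, and (i) gives $z\in Y_r$.

By (1), the set $K\setminus X$ belongs to $p$. So we can choose $z\in K\setminus X$ outside every $Y_r$ that does not belong to $p$. By (ii), every $Y_r$ that contains $z$ contains all of $K$.

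Let $H$ be an infinite subgroup with $z(H\setminus\{1\})\subseteq X$. As $K$ has finite index, there are distinct elements $y_1,y_2,\ldots$ in $H\cap K$. For $i<j$, the element $zy_iy_j^{-1}$ lies in $X$ and $z$ does not, so some $Y_r$ contains exactly one of the two. Both lie in $K$, so this $Y_r$ contains $zy_iy_j^{-1}$ and not $z$. By Ramsey's theorem we may pass to a subsequence on which one index $r$ works for all $i<j$. This contradicts (i). $\square$

If the theory of $F$ were equational, then $F$ would be stable. By Lemmas 2 and 3 and Proposition 4, the definable set $\{(x,y):xy^{-1}\in X\}$ would then not be a Boolean combination of equational sets. This contradiction proves Theorem 1. $\square$

The same word serves in a hyperbolic group, provided that $s$ and $t$ are long. The count of letters is replaced by a count of the elements in a ball.

**Theorem 5.** *If $\Gamma$ is a torsion-free hyperbolic group that is not elementary, then the theory of $\Gamma$ is not equational.*

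*Proof.* Fix a finite generating set of $\Gamma$. Let $|g|$ be the word length, let $[g,h]$ denote a geodesic in the Cayley graph, and let $\beta(n)$ be the number of elements of length at most $n$. The Gromov product $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$ satisfies
$$|gh|=|g|+|h|-2(g^{-1}|h),\qquad (g|gh)=|g|-(g^{-1}|h).$$
We use the following standard facts (see [Gh-Ha], chapters 2 and 8, and [Br-Ha], III.H.1 and III.Γ.3).

- There is an integer $\delta>0$ such that each side of a geodesic triangle lies within $\delta$ of the union of the other two, the initial segment of $[1,g]$ of length $(g|h)$ lies within $\delta$ of $[1,h]$, and
$$\min\{(g|h),(h|k)\}\ \leq\ (g|k)+\delta\qquad\text{for all } g,h,k. \tag{H}$$
- The growth rate $\omega=\lim\beta(n)^{1/n}$ is greater than $1$.
- The centralizer $A$ of a non-trivial element is infinite cyclic, and $A\cap vAv^{-1}=1$ for $v\notin A$. It has $O(n)$ elements of length at most $n$. There is an integer $\sigma$ such that every geodesic between elements of $A$ lies within $\sigma$ of $A$.

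Fix such a centralizer $A$. Call $v$ *minimal* if $v\notin A$ and $v$ is a shortest element of $AvA$. The inverse of a minimal element is minimal. The following estimate is of a familiar kind (compare [Gi]), and we include its proof.

**Lemma 6.** *There are constants $L$ and $C$ such that, for every minimal $v$ and all $x,y,s,t\in A$ with $|s|,|t|>L$,*
$$|x\,v\,s\,v^{-1}\,t\,v\,y|\ \geq\ 3|v|+|x|+|s|+|t|+|y|-C .$$

*Proof.* We first find a constant $M$ such that
$$(x|vy)\leq M\qquad\text{for all minimal } v \text{ and all } x,y\in A. \tag{$**$}$$
Put $d=2\delta+2\sigma$, and let $S$ be the set of elements $x'\in A$ that lie within $d$ of $[1,v]\cup vA$.

If $x'$ lies within $d$ of a point $q\in[1,v]$, then minimality gives $|v|\leq|x'^{-1}v|\leq d+|v|-|q|$. So $|q|\leq d$ and $|x'|\leq 2d$. If $x'$ lies within $d$ of $vA$, then some element $x'^{-1}vy'$ with $y'\in A$ has length at most $d$. This element determines $x'$, because $A\cap vAv^{-1}=1$. Hence $S$ has at most $2\beta(2d)$ elements.

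Consider a vertex of $[1,x]$ at distance at most $(x|vy)$ from $1$. It lies within $\delta$ of $[1,vy]$, hence within $2\delta$ of $[1,v]\cup v[1,y]$, hence within $2\delta+\sigma$ of $[1,v]\cup vA$. It also lies within $\sigma$ of an element of $A$, and that element must belong to $S$. So there are at most $M=2\beta(2d)\beta(\sigma)$ such vertices, which proves $(**)$.

Put $L=4M+3\delta$, and call $g$ *transverse* if $(x|g)\leq M+\delta$ for all $x\in A$. We claim that if $g$ is transverse, $v$ is minimal, and $t\in A$ has length greater than $L$, then $vtg$ is transverse and
$$|vtg|\ \geq\ |v|+|t|+|g|-4M-4\delta .$$

Let $w=vt$. By $(**)$ we have $(t|v^{-1})\leq M$. Therefore
$$|w|\geq|v|+|t|-2M,\qquad (t^{-1}|w^{-1})\geq|t|-M>M+2\delta .$$
Since $(t^{-1}|g)\leq M+\delta$, inequality (H) for the triple $t^{-1},w^{-1},g$ gives $(w^{-1}|g)\leq M+2\delta$. This yields the claimed bound on $|wg|$. It also yields
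$$(w|wg)\ =\ |w|-(w^{-1}|g)\ \geq\ |t|-3M-2\delta\ >\ M+\delta .$$
For $x\in A$ we have $(x|w)\leq M$ by $(**)$, so (H) for the triple $x,wg,w$ gives $(x|wg)\leq M+\delta$. This proves the claim.

By $(**)$, the element $vy$ is transverse and $|vy|\geq|v|+|y|-2M$. Apply the claim with $v^{-1}$ and $t$, and then with $v$ and $s$. The resulting element $g=vsv^{-1}tvy$ is transverse, so $|xg|\geq|x|+|g|-2M-2\delta$. The lemma follows with $C=12M+10\delta$. $\square$

Choose $N>0$ so that every non-trivial element of the definable subgroup $B=\{t^N:t\in A\}$ is longer than $L$, and define
$$X\ =\ \{\,u\,s\,u^{-1}\,t\,u\ :\ u\in \Gamma,\ \ s,t\in B\setminus\{1\}\,\}.$$
Lemma 2 holds for this set with the same proof: fix $s\in B\setminus\{1\}$, and take $u=zs^{-1}$ and $H=u^{-1}Bu$.

It remains to see that $X$ is not generic. Let $g=usu^{-1}tu\in X$ have length at most $n$. If $u\in A$, then $g\in A$, which leaves $O(n)$ possibilities. Otherwise $u=xvy$ with $x,y\in A$ and $v$ minimal, and $g=xvsv^{-1}tvy$ because $A$ is abelian. By Lemma 6, $|v|\leq(n+C)/3$, and each of $x,s,t,y$ has length at most $n+C$. So $X$ has $O(n^4)\,\beta\big((n+C)/3\big)$ elements of length at most $n$.

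If finitely many left translates of $X$ covered $\Gamma$, we would get
$$\beta(n)\ \leq\ O(n^4)\,\beta(n/3+c)$$
for some constant $c$. Taking $n$-th roots gives $\omega\leq\omega^{1/3}$, which is impossible since $\omega>1$.

Thus $X$ is not generic. If the theory of $\Gamma$ were equational, it would be stable, and Proposition 4 would give a contradiction. $\square$

Theorems 1 and 5 use stability only as a consequence of the assumption that is being refuted. Free and torsion-free hyperbolic groups are in fact stable [Se3], and with this result Proposition 4 also gives an explicit example. In each of these groups, the existential set $\{(x,y):xy^{-1}\in X\}$ lies outside the Boolean algebra of equational sets.
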